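\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parag}[theorem]{}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ESing}{E-Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\res}{res}

\title{Resolution of binomial basic objects in positive characteristic.\\ From the $E$-order to the order.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J$ be a nonzero ideal generated by binomials, or more generally by products of binomials, on a smooth toric variety over a perfect field of positive characteristic. We prove that for every $c\geq 1$ the pair $(J,c)$ has a resolution in the sense of Hironaka. That is, blow ups along smooth centers contained in the locus of order at least $c$ make this locus empty.

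There is no restriction on the dimension, the characteristic or the exponents. The corresponding theorem of Blanco lowers only the order along the strata of a normal crossing divisor $E$.
\end{abstract}

\section*{Introduction}

A basic object $(W,(J,c),E)$ consists of a smooth variety, a nonzero ideal, a positive integer and a simple normal crossing divisor. To resolve it is to make the set $\Sing(J,c)=\{\xi:\ord_\xi J\geq c\}$ empty, by blowing up smooth centers that lie in this set and have normal crossings with $E$. In characteristic zero this is always possible \cite{Hi,EV}, and principalization and desingularization are deduced from it. In positive characteristic it is known when $\dim W\leq 3$ \cite{KM} and for monomial ideals \cite{BM,Ma}.
\medskip

The main theorem of Blanco \cite{B1} is a substitute for binomial ideals. The order is replaced by the $E$-order, which is the order along the torus orbit through the point. The conclusion is that the locus $\ESing(J,c)$ of $E$-order at least $c$ becomes empty. An equation such as $1-y^{\delta}$ has $E$-order zero, so $\Sing(J,c)$ is in general still nonempty at the end.

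In this paper we prove the theorem for the order itself (Theorem \ref{main}). It holds for all binomial ideals, and also for ideals generated by products of binomials. As in \cite{B1}, the resolution is equivariant.
\medskip

The other results on binomials that we know of do not give this. Bierstone and Milman \cite{BM} desingularize toric varieties and a class of binomial varieties that excludes $p$-th powers; see also \cite{BE}. The log-resolution in \cite{B2} sets the equations $1-\mu y^\delta$ aside in order to keep the centers combinatorial, so its centers need not lie in $\Sing(J,c)$. Abramovich and Schober \cite{AS} use toric stacks, and obtain simultaneous normal crossings for several binomials outside a finite set of characteristics. General resolution theorems in positive characteristic have recently been announced, see \cite{Ti,JS}. In particular, \cite{Ti} claims principalization of arbitrary ideals. We have not verified these announcements and do not use them.
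\medskip

The difficulty is that centers which are not combinatorial are forced on us, and they can leave a binomial singular. Take
$$J=\langle yx_1^p-x_2^p,\ x_1^{p^2},\ y^{p^2}-1\rangle,\qquad c=2.$$
Here $\ESing(J,c)$ is empty, and $\Sing(J,c)$ is a single point, which must be blown up. In the chart $y=1+x_1t$, $x_2=x_1(1+u)$, the first generator becomes $x_1^p(x_1t-u^p)$. Its strict transform is singular at the origin, which lies in the new singular locus.

We therefore make induction on the dimension of a subvariety $C$ containing the singular locus, and we allow $C$ to be singular. Locally it is a purely inseparable cover of a smooth variety. The group law of the torus lets us eliminate the variables of this cover without leaving the class of binomials. Once finitely many divisors of $C$ have been moved off the singular locus, it suffices to construct an $E$-resolution along $C$ and then to move the boundary away.

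The $E$-singular locus and $E$-maximal contact are adapted from \cite{B1}. Transversal projections and the cleaning of $p$-th powers are used as in \cite{BrV,BeV}, and our equations for $C$ resemble the leading generator systems of \cite{Ka}. Moving the old boundary away and the final monomial step are classical \cite{EV}.
\medskip

Section \ref{s1} introduces local coordinates that survive the blow ups we need. Section \ref{s2} defines the objects to be resolved. Section \ref{s3} studies the subvariety $C$, and section \ref{s4} contains the algorithm and the main theorem.

\section{Notation and first definitions}\label{s1}

Until Theorem \ref{main}, $K$ is an algebraically closed field of characteristic $p>0$, and points are closed points. We count $1$ as a power of $p$. For an integer $m\neq0$, $q(m)$ is the largest power of $p$ dividing $m$.

\begin{definition}
Let $W$ be a smooth variety and $E$ a finite set of smooth hypersurfaces, possibly disconnected, with simple normal crossings. A smooth center $Z\subset\Sing(J,c)$ having normal crossings with $E$ is \emph{permissible}. Let $W'\to W$ be its blow up and $Y'$ the exceptional divisor. The transform of $(W,(J,c),E)$ is $(W',(J',c),E')$, where $J'=I(Y')^{-c}J\mathcal O_{W'}$ and $E'$ consists of $Y'$ and the strict transforms of the members of $E$. A \emph{resolution} is a finite sequence of such transformations ending with $\Sing=\emptyset$. Centers of codimension one are allowed.
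\end{definition}

We write $E_\xi$ for the germ at $\xi$ of the intersection of the members of $E$ through $\xi$.

\begin{notation}
Let $T=\mathbb G_m^n$, and let $\Gamma$ be the group of units of $K[T]$, that is, of nonzero multiples of characters. Put $[\gamma]=\gamma-1$. From now on $W$ has function field $K(T)$. For $\xi\in W$ put $\Gamma_\xi=\Gamma\cap(1+\mathfrak m_\xi)$.

We have $[\gamma\delta]=[\gamma]+\gamma[\delta]$ and $[\gamma^p]=[\gamma]^p$. Hence, for $\gamma_i\in\Gamma_\xi$ and integers $m_i\neq0$,
\begin{equation}\label{law}
\Big[\prod\gamma_i^{m_i}\Big]=\sum u_i\,[\gamma_i]^{q(m_i)}.
\end{equation}
Here $u_i$ is a Laurent polynomial in the $\gamma_j$ that takes the value $m_i/q(m_i)\in\mathbb F_p^*$ when all $\gamma_j=1$. In particular it is a unit at $\xi$.
\end{notation}

\begin{definition}
A \emph{chart} of $(W,E)$ at $\xi$ consists of elements $e_1,\dots,e_n\in\Gamma$, an integer $0\leq r\leq n$, a set $I\subset\{1,\dots,r\}$, and $n$ functions $w=(x,y,z)$ regular at $\xi$, with $z=(z_i)_{i\in I}$. Setting
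$$t_i=[e_i]\ \text{ for } i\leq r,\qquad t_i=e_i\ \text{ for } i>r,$$
we require the following.
\begin{itemize}
\item[(C1)] The $w_k-w_k(\xi)$ form a regular system of parameters, and the $w_k$ generate the same multiplicative group as the $t_i$.
\item[(C2)] The $x_a$ are equations of the members of $E$ through $\xi$, the $y_b$ are units, and the $z_i$ vanish at $\xi$.
\item[(C3)] $e_1,\dots,e_r\in\Gamma_\xi$. There are Laurent monomials $\mu_i$ in $x,y$ with $t_i=\mu_iz_i$ for $i\in I$ and $t_i=\mu_i$ for $i\notin I$. We write $x^{\alpha_i}$ for the $x$-part of $\mu_i$.
\item[(C4)] $\alpha_{r+1},\dots,\alpha_n$ are linearly independent.
\item[(C5)] Let $\emptyset\neq S\subset\{1,\dots,r\}\setminus I$, let $a_i\in\mathbb F_p^*$, and let $q_i$ be powers of $p$ such that $q_i\alpha_i=\beta$ is independent of $i\in S$. Then $x^{-\beta}\sum_{i\in S}a_it_i^{q_i}$ is a unit.
\end{itemize}
\end{definition}

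\begin{lemma}\label{adapt}
If there are data satisfying (C1)--(C3) at $\xi$, then there is a chart at $\xi$.
\end{lemma}

\begin{proof}
Choose such data with $|I|$ maximal. We show that (C4) and (C5) hold.

We use the following change of coordinates. Let $\rho$ be a Laurent monomial in $y$ which, together with the $t_i$ for $i\neq j$, generates the group in (C1). Then $\rho$ is primitive, so we can take it to be one of the $y_b$. Multiplying the other coordinates by powers of $\rho$, we can arrange that they generate the same group as the $t_i$, $i\neq j$. This preserves (C1)--(C3).

Suppose (C4) fails. After a unimodular change of $e_{r+1},\dots,e_n$ we have $\alpha_{r+1}=0$. Make the above change with $j=r+1$ and $\rho=t_j$. Now replace $e_j$ by $\rho/\rho(\xi)$, $r$ by $r+1$, and the coordinate $\rho$ by $z_j=\rho/\rho(\xi)-1$. This increases $|I|$, a contradiction.

Suppose (C5) fails, so that $|S|\geq2$. Extracting $p$-th roots and scaling, we may assume $q_j=a_j=1$ for some $j\in S$. Choose $k\in S\setminus\{j\}$ and make the above change with $\rho=t_j/t_k^{q_k}$. Lift the $a_i$ to integers and put
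$$\delta=\prod_{i\in S\setminus\{j\}}e_i^{a_iq_i},\qquad z_j=\frac{[e_j\delta]}{t_k^{q_k}}=\delta\rho+\frac{[\delta]}{t_k^{q_k}}.$$
By (\ref{law}), $\delta$ and $[\delta]/t_k^{q_k}$ are regular functions of the coordinates other than $\rho$, and the failure of (C5) says that $z_j(\xi)=0$. Since $\delta$ is a unit, we can replace $e_j$ by $e_j\delta$ and $\rho$ by $z_j$. Again $|I|$ increases.
\end{proof}

\begin{definition}
The pair $(W,E)$ is a \emph{model} if it has a chart at every point. A closed subset $Z\subsetneq W$ is \emph{admissible} if at each of its points it is defined by some of the coordinates $x,z$ of some chart.
\end{definition}

An admissible set is smooth and has normal crossings with $E$.

\begin{proposition}\label{models}
A smooth toric variety with its toric boundary is a model. The blow up of a model along an admissible center is a model.
\end{proposition}

\begin{proof}
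Toric coordinates satisfy (C1)--(C3) with $r=0$. For a blow up, keep the $e_i$ and take the usual monomial coordinates. The exceptional coordinate is of type $x$, and the coordinates that no longer vanish are of type $y$. Then (C1)--(C3) hold. In both cases Lemma \ref{adapt} applies.
\end{proof}

\begin{parag}\label{terms}
Fix a chart at $\xi$. By (C1) the forms $d\log e_i$ are independent. So the $e_i$ and $K^*$ generate a subgroup of $\Gamma$ of finite index prime to $p$, and every $\gamma\in\Gamma$ is a unit times a Laurent monomial in $x$.

Let $\gamma\in\Gamma_\xi$. By (C4), some power of $\gamma$ with exponent prime to $p$ has the form $\prod_{i\leq r}e_i^{m_i}$. Passing to this power changes $[\gamma]$ by a unit, and in local computations we do so without comment. Then
\begin{equation}\label{exp}
[\gamma]=\sum_{m_i\neq0}u_i\,t_i^{q(m_i)}.
\end{equation}
Collect the summands with $i\notin I$ that have the same exponent in $x$. By (C5), $[\gamma]$ becomes a sum, with unit coefficients, of distinct monomials of the forms $x^\beta$ and $x^\beta z_i^q$. We call these monomials its \emph{terms}. If $\gamma\notin\Gamma_\xi$, then $[\gamma]$ is a unit or equals $ux^\alpha-1$ with $\alpha\neq0$. So it has a similar expression, by Laurent monomials in $x$ alone.

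Terms do not cancel. More precisely, the value of such a sum under a monomial valuation in $(x,z)$ with nonnegative weights is the least value of a term. Indeed, among the terms of least value, one that is minimal for divisibility occurs in the series expansion. In particular, the sum is regular if and only if its terms are.
\end{parag}

\section{Properties of binomial objects}\label{s2}

In this section and the following ones, $(W,E)$ is a model.

\subsection{Special functions}

\begin{notation}
A \emph{flag} is a sequence $V_1,\dots,V_l$ of distinct members of $E$, with $l\geq0$. Put $N_0=W$, $N_k=V_1\cap\dots\cap V_k$ and $N=N_l$. The \emph{boundary} $\partial N$ is the union of the $V\cap N$ for $V\in E$ outside the flag. In a chart at a point of $N$ we let $x_k$ define $V_k$, and call $x_1,\dots,x_l$ the flag variables.

Along each component of $N$, let $\nu_N$ be the lexicographic monomial valuation in $x_1,\dots,x_l$. If $\nu_N(\phi)\geq0$, the residue $\res_N\phi$ is a rational function on that component.
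\end{notation}

\begin{definition}
For $\gamma\in\Gamma\setminus\{1\}$, the divisor $R_N(\gamma)$ on $N$ is defined locally as follows. Choose $\beta$ with $\nu_N([\gamma]x^{-\beta})=0$, take the divisor of $\res_N([\gamma]x^{-\beta})$, and remove its components in $\partial N$.

A function $f\in\mathcal O_{N,\xi}$ is \emph{special} if it is a unit times $\res_N([\gamma]x^{-\beta})$, where $\gamma\in\Gamma_\xi$ and $\nu_N([\gamma]x^{-\beta})\geq0$. We say that $f$ \emph{comes from} $\gamma$. Its terms are the terms of $[\gamma]x^{-\beta}$ that involve no flag variable.
\end{definition}

\begin{remark}\label{det}
By \ref{terms}, $R_N(\gamma)$ is effective. A nonzero special function coming from $\gamma$ defines $R_N(\gamma)$ outside $\partial N$. If $\xi\in R_N(\gamma)$ and $\gamma$ or $\gamma^{-1}$ is regular at $\xi$, then $\gamma\in\Gamma_\xi$, and the equation of $R_N(\gamma)$ at $\xi$ is special.
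\end{remark}

\begin{lemma}\label{finite}
Let $N$ be irreducible and put $\Lambda_N=\{\gamma\neq1:\nu_N([\gamma])>0\}$. The divisors $R_N(\gamma)$, $\gamma\in\Lambda_N$, have only finitely many supports.
\end{lemma}

\begin{proof}
Fix a chart at some $\xi\in N$. If $\gamma=ux^\alpha$ lies in $\Lambda_N$, its residue is $1$, so $\alpha=0$ and $\gamma\in\Gamma_\xi$. Raising $\gamma$ to a power $a$ prime to $p$ multiplies $[\gamma]$ by a function with residue $a$, so we may use (\ref{exp}). Every $t_i$ occurring there vanishes on $N$, hence $u_i|_N\in\mathbb F_p^*$.

Let $S$ be the set of $i$ for which $q(m_i)\nu_N(t_i)$ is least. As $\nu_N(t_i)\neq0$, the set $S$ determines the ratios of the $q(m_i)$, $i\in S$. So there is a finite set of rational functions $\phi$, independent of $\gamma$, such that $\res_N([\gamma]/\phi^q)=1$ for one of them and some power $q$ of $p$. This $\phi$ determines the support of $R_N(\gamma)$.
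\end{proof}

\begin{lemma}{\bf Elimination.}\label{elim}
Fix a chart with $1,\dots,k\in I$ and a power $Q$ of $p$. For $j\leq k$ let $g_j$ be a special function having $z_j^Q$ as a term. Assume it comes from an element $\gamma_j$ that involves no $e_i$ with $i\leq k$, $i\neq j$. Let $f$ be special, coming from $\delta$. Then there is a special function
\begin{equation}\label{star}
f^*=uf^Q+\sum u_j\,x^{Q\beta_j}g_j^{q_j},
\end{equation}
where $u,u_j$ are units and the sum runs over the terms $x^{\beta_j}z_j^{q_j}$ of $f$ with $j\leq k$. It comes from an element $\delta^*\in\langle\delta,\gamma_1,\dots,\gamma_k\rangle$ that does not involve $e_1,\dots,e_k$. Moreover, $f^*$ is a rational function of the coordinates of $N$ other than $z_1,\dots,z_k$.
\end{lemma}

\begin{proof}
Passing to powers prime to $p$, we may assume that $e_j$ has the same exponent $m$ in $\gamma_j$ for all $j$, with $q(m)=Q$. Let $d_j$ be its exponent in $\delta$, and put $\delta^*=\delta^m\prod\gamma_j^{-d_j}$. By (\ref{law}),
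$$[\delta^*]=u[\delta]^Q+\sum_{d_j\neq0}u_j[\gamma_j]^{q(d_j)}.$$
Up to units, $f=\res_N([\delta]x^{-\beta})$ and $g_j=\res_N([\gamma_j]x^{-Q\alpha_j})$. Divide by $x^{Q\beta}$ and take residues. The $j$-th summand acquires the factor $x^{Q\beta_j}$ with $\beta_j=q(d_j)\alpha_j-\beta$. It survives exactly when $x^{\beta_j}z_j^{q(d_j)}$ is a term of $f$. The last assertion follows from (C3).
\end{proof}

\subsection{Objects and weights}

\begin{definition}
A \emph{binomial object}, or simply an \emph{object}, is a tuple
$$B=(W,E,(V_1,\dots,V_l),\mathcal D),$$
where $\mathcal D$ is a nonempty finite set of $\mathbb Q$-divisors. Each $\Delta\in\mathcal D$ lives on one of the $N_k$. It is a nonnegative combination of components of $\partial N_k$ and of divisors $R_{N_k}(\gamma)$; we say that these $\gamma$ \emph{occur} in $\mathcal D$. Put
$$\Sing B=\{\xi\in N:\ \mult_\xi\Delta\geq1\text{ for all }\Delta\in\mathcal D\}.$$
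A \emph{transformation} $B\leftarrow B'$ is the blow up $\pi$ along an admissible center $Z\subset\Sing B$. The flag is replaced by its strict transform, and $\Delta$ by $\Delta'=\pi^*\Delta-Y'|_{N_k'}$. A \emph{resolution} is a finite sequence of transformations ending with $\Sing=\emptyset$.
\end{definition}

The divisor $R_{N'_k}(\gamma)$ is the strict transform of $R_{N_k}(\gamma)$. So $B'$ is an object in which the same $\gamma$ occur. Also $\pi(\Sing B')\subset\Sing B$. We use a prime for the result of a sequence of transformations as well.

\begin{remark}\label{local}
If $B_1$ is obtained by adding divisors to $\mathcal D$, a sequence of transformations of $B_1$ is also one of $B$. If $U$ is open and $U\cap\Sing B$ is closed in $W$, a sequence of transformations of $B|_U$ extends to one of $B$, because all its centers lie over that closed set.
\end{remark}

\begin{definition}
Let $\xi\in\Sing B$, $f\in\mathcal O_{N,\xi}$ and $b\in\mathbb N$. The controlled transform $f'$ is obtained by dividing, at each blow up, by the $b$-th power of an exceptional equation. We say that $f$ has \emph{weight} $b$ if $\xi$ has a neighborhood $U$ with the following property. After every sequence of transformations and open restrictions of $B|_U$, including the empty one, $f'$ has order at least $b$ at every point of $\Sing B'$.
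\end{definition}

For example, if $\Delta\in\mathcal D$ lives on $N$ and $b\Delta$ is integral, an equation of $b\Delta$ has weight $b$. Weights pass to controlled transforms and are kept when $\mathcal D$ is enlarged.

\begin{lemma}\label{wt}
Let $f$ have weight $b$ at $\xi$.
\begin{enumerate}
\item The functions of weight $b$ form an ideal and also have every smaller weight. Weights add under products.
\item (Giraud's lemma \cite{Gi}.) If $L$ is a differential operator of order $\leq q<b$ on $N$, then $Lf$ has weight $b-q$.
\item If $f$ is special and has a term $x^\beta z_i^q$ with $q<b$, then $x^\beta$ has weight $b-q$.
\item Suppose $\ord_\xi f=b$. Then each factor $g$ of $f$ has weight $\ord_\xi g$. At every $\xi'\in\Sing B'$ over $\xi$, the function $f'$ is the strict transform of $f$ and has order $b$.
\item In (4), the restriction of $f'$ to the intersection of the new exceptional divisors through $\xi'$ also has order $b$.
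\end{enumerate}
\end{lemma}

\begin{proof}
(1) is clear.

(2) Let $I_Z\subset\mathcal O_N$ be the ideal of a center, and consider the affine piece of the blow up where $\varepsilon\in I_Z$ generates it. The operator $L'=\varepsilon^{q-b}L\varepsilon^b$ takes the controlled transform of $f$ to that of $Lf$. By induction it suffices to show that $L'$ is regular. A regular function can be written $g/\varepsilon^k$ with $g\in I_Z^k$, where $k-b$ is a power of $p$ greater than $q$. Then $L$ commutes with $\varepsilon^{k-b}$, so $L'(g/\varepsilon^k)=L(g)/\varepsilon^{k-q}$. This is regular, since $L(g)\in I_Z^{k-q}$.

(3) We may assume $f=\res_N([\gamma]x^{-\beta_0})$. The variable $z_i$ enters $\gamma$ only through the factor $(1+\mu_iz_i)^{m}$, where $q(m)=q$. The $q$-th Hasse derivative of $\gamma$ in $z_i$ is $\binom mq\mu_i^qe_i^{-q}\gamma$, and $\binom mq\not\equiv0 \bmod p$. So that derivative of $f$ is a unit times $x^\beta$. Apply (2).

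(4) Near $\xi$ the orders of $g$ and $f/g$ are at most their orders at $\xi$, so they are equal to them on $\Sing B$. Both factors are therefore equimultiple along the center, and the orders of their strict transforms do not increase. Continue by induction.

(5) Assume this holds at a point $\zeta$ of the next center $Z$. Take parameters at $\zeta$ adapted to $Z$ and $\partial N$. The initial form $F$ of the current transform of $f$ involves only parameters defining $Z$. By assumption it does not lie in the ideal of the parameters of the new exceptional divisors. On the projective space $\pi^{-1}(\zeta)\cap N'$, the next transform restricts to $F$. The new exceptional divisors through $\xi'$ cut out a linear subspace there, defined by some of those parameters. On this subspace $F$ is a nonzero form of degree $b$, so it has order at most $b$ at $\xi'$.
\end{proof}

\section{Induction on the dimension}\label{s3}

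\subsection{Contact}

\begin{definition}\label{contact}
Let $C\subset N$ be closed and contain $\Sing B$. Put $s=\dim N-d$. We say that $B$ has \emph{contact with $C$ in dimension $d$} if at every $\xi\in\Sing B$ there are special functions $f_1,\dots,f_s$, of positive weights $b_1,\dots,b_s$, such that
\begin{itemize}
\item $C$ is the zero set of the $f_j$ near $\xi$;
\item the homogeneous parts of degree $b_j$ of the $f_j|_{E_\xi}$ form a regular sequence.
\end{itemize}
\end{definition}

Every object has contact with $N$, with $s=0$. Contact in negative dimension forces $\Sing B=\emptyset$.

\begin{remark}\label{restrict}
For $V\in E$ outside the flag, let $B\cap V$ be the object obtained by appending $V$ to the flag. Its singular locus is $V\cap\Sing B$. Its transformations are transformations of $B$, and $(B\cap V)'=B'\cap V'$. Restriction to $N\cap V$ preserves special functions and weights. So if $B$ has contact with $C$ in dimension $d$, then $B\cap V$ has contact with $C\cap V$ in dimension $d-1$.
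\end{remark}

In the rest of this section $B$ has contact with $C$ in dimension $d$.

\begin{proposition}{\bf Normal form.}\label{nf}
At each $\xi\in\Sing B$ there are a chart with $1,\dots,s\in I$, a power $Q$ of $p$, and elements $\eta_j=\prod_{s<i\leq r}e_i^{m_{ji}}$, $1\leq j\leq s$, with the following properties.
\begin{enumerate}
\item If $m_{ji}\neq0$ then $q(m_{ji})<Q$, and the monomial $\tau_{ji}=t_i^{q(m_{ji})}/\mu_j^Q$ is regular at $\xi$ and involves no flag variable.
\item Put $h_j=[\eta_j]/\mu_j^Q$. The functions $g_j=(z_j^Q-h_j)|_N$ have weight $Q$, and their zero set near $\xi$ is $C$.
\end{enumerate}
The function $g_j$ is special. It comes from $\gamma_j=e_j^Q\eta_j^{-1}$, which equals $1$ on $C$ near $\xi$.
\end{proposition}

\begin{proof}
Take any chart and the functions $f_j$ of Definition \ref{contact}. The part of degree $b_j$ of $f_j|_{E_\xi}$ is a nonzero combination of terms $z_i^{b_j}$. So $b_j$ is a power of $p$ and that part is $\ell_j^{b_j}$, where $\ell_1,\dots,\ell_s$ are independent linear forms in $z$. Taking $p$-th powers, we may assume that all $b_j=Q$.

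Renumber so that $z_1$ occurs in $\ell_1$. For $j\neq1$, use $f_1$ and Lemma \ref{elim} to replace $f_j$ by
$$f_j^*=uf_j^Q+u'x^{Q\beta}f_1^q,$$
where $x^\beta z_1^q$ is the term of $f_j$ in $z_1$; the second summand is absent if there is no such term. By Lemma \ref{wt}(1),(3), $f_j^*$ has weight $Q^2$. On $E_\xi$ its part of degree $Q^2$ is $(a\ell_j+a'\ell_1)^{Q^2}$ with $a\neq0$. Replace $f_1$ by $f_1^Q$ and $Q$ by $Q^2$. The conditions of Definition \ref{contact} still hold, and $e_1$ has been eliminated from all functions but the first.

Repeat this with $f_2,\dots,f_s$ in the role of $f_1$. At the end $f_j$ has the term $z_j^Q$ and comes from an element $e_j^{a_jQ}\prod_{i>s}e_i^{n_{ji}}$ with $p\nmid a_j$. Drop the factors for which $\nu_N(t_i^{q(n_{ji})}/\mu_j^Q)>0$; this changes $f_j$ at most by a unit. For the remaining factors, the monomial $t_i^{q(n_{ji})}/\mu_j^Q$ is a unit times a term of $f_j$. So it is regular, vanishes at $\xi$ and involves no flag variable. Put
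$$\tilde e_j=e_j^{a_j}\prod_{Q\mid n_{ji}}e_i^{n_{ji}/Q},\qquad \eta_j=\prod_{Q\nmid n_{ji}}e_i^{-n_{ji}},\qquad \tilde z_j=[\tilde e_j]/\mu_j.$$
By (\ref{law}), $\tilde z_j$ is a unit times $z_j$ plus multiples of $Q$-th roots of those monomials. These roots are again monomials vanishing at $\xi$, and they do not involve $z_1,\dots,z_s$. So replacing $e_j,z_j$ by $\tilde e_j,\tilde z_j$ for $j\leq s$ gives a chart. In it $f_j$ comes from $\gamma_j=e_j^Q\eta_j^{-1}$, and
$$\eta_j[\gamma_j]=t_j^Q-[\eta_j]=\mu_j^Q(z_j^Q-h_j).\qedhere$$
\end{proof}

\begin{remark}\label{unibranch}
Let $v$ denote the $d$ coordinates of $N$ other than $z_1,\dots,z_s$. They include the equations of $\partial N$, and $h_j|_N$ is a function of $v$. After completion at $\xi$, the projection $v:C\to\mathbb A^d$ is therefore a homeomorphism. In particular, the intersection of $C$ with $k\geq0$ components of $\partial N$ through $\xi$ is irreducible at $\xi$, of dimension $d-k$.
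\end{remark}

\subsection{Stability under blowing-up}

The coordinates $z_j$ may have to be changed after a blow up, but the projection persists.

\begin{proposition}\label{stable}
Fix a normal form at $\xi$ and a sufficiently small neighborhood $U$ of $\xi$. After any sequence of transformations, let $\xi'\in\Sing B'$ lie over $U$. Then $\widehat{\mathcal O}_{N',\xi'}$ has a regular system of parameters $(v',z'_1,\dots,z'_s)$ such that
\begin{enumerate}
\item the components of $\partial N'$ through $\xi'$ are defined by some of the $v'$;
\item the functions $v$ belong to $K[[v']]$;
\item $g_j'$ is a unit times $z_j'^{\,Q}-h_j'$, with $h_j'\in K[[v']]$.
\end{enumerate}
\end{proposition}

\begin{proof}
For the empty sequence, translate the coordinates. By induction it remains to consider one blow up along $Z$, at a point of $Z$ where we have such parameters, now written $(v,z)$.

Each $z_j^Q-h_j(v)$ has order $Q$ along $Z$, so its initial form vanishes on the tangent space of $Z$. This tangent space therefore meets $\{v=0\}$ trivially. Hence $Z$ is a graph $z=\phi(v)$ over a smooth formal subvariety $\bar Z$ of the $v$-space. Replacing $z$ by $z-\phi(v)$ preserves (3). Like $Z$, the subvariety $\bar Z$ has normal crossings with the boundary. So after a change of the $v$ that preserves (1) we have
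$$Z=\{z=v_1=\dots=v_k=0\},\qquad h_j\in\langle v_1,\dots,v_k\rangle^Q.$$
All $g'_j$ vanish at $\xi'$, so some $v_i$ with $i\leq k$ is an exceptional equation there. Take for $v'$ the usual parameters of the blow up of $\bar Z$, and put $z_j'=z_j/v_i-(z_j/v_i)(\xi')$.
\end{proof}

\begin{corollary}\label{stablec}
Let $C'$ be the strict transform of $C$.
\begin{enumerate}
\item $B'$ has contact with $C'$ in dimension $d$. At $\xi'$ the $g'_j$ satisfy Definition \ref{contact}.
\item Let $G$ be an effective divisor on $N$ with no component in $\partial N$. Suppose that on $U$, outside $\partial N$, it is defined by a regular function of $v$. Then its strict transform $G'$ has an equation in $K[[v']]$, and no component of $G'\cap C'$ through $\xi'$ lies in $\partial N'$.
\end{enumerate}
\end{corollary}

\begin{proof}
The formal zero set of the $g'_j$ is homeomorphic to the $v'$-space. So it has no component in $\partial N'$, and it equals $C'$. The $g_j'$ are special, coming from $\gamma_j$, and have weight $Q$. By (1) and (3) of the proposition, their parts of degree $Q$ on $E'_{\xi'}$ form a regular sequence.

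An equation of $G'$ is obtained from a series in $v'$ by removing the boundary factors. The same homeomorphism gives the last assertion.
\end{proof}

\subsection{Subvarieties of $E$-maximal contact}

\begin{definition}
A \emph{stratum} of $C$ is an irreducible component of the intersection of $C$ with some members of $E$, possibly none. The \emph{$E$-singular locus} $\ESing B$ along $C$ is the union of the strata of $C$ contained in $\Sing B$. A sequence of transformations is \emph{combinatorial} if its centers are strata of the successive transforms of $C$.
\end{definition}

For $V$ outside the flag we have $\ESing(B\cap V)=V\cap\ESing B$. Under a combinatorial sequence, $\ESing B'$ lies over $\ESing B$.

\begin{proposition}\label{emax}
Fix a normal form at $\xi$ and a sufficiently small neighborhood $U$, and put $H=U\cap N\cap\{z_1=\dots=z_s=0\}$. There are finitely many nonnegative rational combinations $P_i$ of the divisors $V\cap N$, with $V$ outside the flag, such that the following holds over $U$ after any combinatorial sequence.
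\begin{enumerate}
\item $\Sing B'$ is contained in the strict transform $H'$. The strata of $C'$ contained in $\Sing B'$ are the strata of $H'$ contained in it.
\item $\ESing B'=\{\zeta\in H':\mult_\zeta P_i'\geq1\text{ for all }i\}$, where the $P_i$ are transformed like the members of $\mathcal D$.
\end{enumerate}
In particular, every stratum of $C$ contained in $\Sing B$ is admissible.
\end{proposition}

\begin{proof}
(1) By induction, assume that the previous centers are strata of the transforms of $H$. The sequence is then locally obtained from toric blow ups by base change along the \'etale map $w:U\to\mathbb A^n$. At $\zeta\in\Sing B'$ we have \'etale coordinates $w'$ that are Laurent monomials in $t$. Let $\varepsilon$ be the product of the exceptional equations, chosen to be a monomial. Then $g'_j=(z_j/\varepsilon)^Q-h_j/\varepsilon^Q$ on $N'$.

Let $m_{ji}\neq0$ and $q=q(m_{ji})$. Let $L$ be $t_i^q$ times the $q$-th Hasse derivative with respect to $t_i$, in the variables $t_1,\dots,t_n$. It multiplies each Laurent monomial in $t$ by a constant. So it preserves $K[w']$ and its monomial ideals, and induces a regular differential operator of order $\leq q$ on $N'$ near $\zeta$. Since $q<Q$, it is linear over $Q$-th powers and kills them. Also $L[\eta_j]=\binom{m_{ji}}{q}t_i^qe_i^{-q}\eta_j$. Therefore
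$$Lg_j'=\text{unit}\cdot\tau_{ji}/\varepsilon^Q.$$
As $\ord_\zeta g'_j\geq Q>q$, this function vanishes at $\zeta$. By (\ref{exp}), $h_j/\varepsilon^Q$ vanishes at $\zeta$, and hence so does $z_j/\varepsilon$. Thus $\zeta\in H'$.

The assertion on strata follows by comparing dimensions. At a point of $\Sing B'$, both $C'$ and $H'$ meet $k$ boundary components in dimension $d-k$.

(2) Shrink $U$ so that every stratum of $H$ passes through $\xi$. Let $S$ be a stratum of $H'$. The order along $S$, on any of the $N'_k$, is a monomial valuation $\omega$ in $x,z_1,\dots,z_s$. On $z_1,\dots,z_s$ and on the flag variables $x_{k+1},\dots,x_l$ it takes the common value $\lambda=1+\omega(\varepsilon)$. The condition $\mult_S\Delta'\geq1$ means $\omega(\Delta)\geq\lambda$.

By \ref{terms}, $\omega(\Delta)$ is the minimum of finitely many expressions $\omega(x^\beta)+\kappa\lambda$. Here $\beta$ and $\kappa$ are nonnegative, rational and independent of the sequence, and $\beta$ involves no flag variable. The expressions with $\kappa\geq1$ impose no condition. Each of the others imposes $\mult_SP'\geq1$, where $P$ has coefficients $\beta/(1-\kappa)$. These are the $P_i$. Finally, $\mult_\zeta P'_i$ is the multiplicity of $P_i'$ along the smallest stratum of $H'$ through $\zeta$.
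\end{proof}

\section{Algorithm of resolution}\label{s4}

\subsection{Inductive step}

The next lemma is used twice. In it, either $\mathcal S=\Sing$ and all sequences of transformations are allowed, or $\mathcal S=\ESing$ and only combinatorial sequences are allowed.

\begin{lemma}\label{clear}
Assume that $\mathcal S$ can be made empty for every object with contact in dimension $d-1$. Let $B$ have contact in dimension $d$.
\begin{enumerate}
\item After some allowed sequence, $\mathcal S(B')$ is disjoint from the strict transform of $\partial N$.
\item Let $P$ be a $\mathbb Q$-divisor supported on $\partial N$. After some allowed sequence, the pull-back of $P$ is $\geq0$ or $\leq0$ near each point of $\mathcal S(B')$.
\end{enumerate}
Both properties persist under further allowed sequences.
\end{lemma}

\begin{proof}
Persistence holds because $\mathcal S(B')$ lies over $\mathcal S(B)$.

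(1) Apply the hypothesis to $B\cap V$, taking for $V$ in turn the strict transform of each original member of $E$ outside the flag.

(2) Let $P^+$ and $P^-$ be the positive and negative parts of $P$. Let $\theta$ be the maximum of $\min(\mult_\xi P^+,\mult_\xi P^-)$ on $\mathcal S(B)$. If $\theta>0$, add $P^+/\theta$ and $P^-/\theta$ to $\mathcal D$, obtaining $B_1$. At each point of $\mathcal S(B_1)$ one of these two divisors has multiplicity exactly $1$. By Lemma \ref{wt}(4), $\mathcal S(B_1')$ always lies in the strict transform of $\partial N$. So (1), applied to $B_1$, makes it empty.

The pull-back of $P/\theta$ is the difference of the effective divisors $(P^\pm/\theta)'$. At each point of $\mathcal S(B')$ one of these now has multiplicity less than $1$. Thus $\theta$ has dropped. Its denominator is bounded, so we finish after finitely many repetitions.
\end{proof}

\subsection{$E$-resolution along $C$}

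When $C=W$ is toric, the next proposition is the existence of an $E$-resolution in the sense of \cite{B1}.

\begin{proposition}\label{eres}
If $B$ has contact with $C$ in dimension $d$, some combinatorial sequence makes $\ESing B$ empty.
\end{proposition}

\begin{proof}
We use induction on $d$; the case $d<0$ is trivial. First blow up the components of $C$ contained in $\Sing B$. Then cover $\Sing B$ by finitely many open sets $U_a$ as in Proposition \ref{emax}. Each has a family of divisors $P_{a,i}$, which is now nonempty. Apply Lemma \ref{clear}(2) to all differences $P_{a,i}-P_{a,j}$. From then on, near each point of $\ESing$ and for each $a$, one of the transforms of the $P_{a,i}$ is the smallest.

Now blow up an irreducible component $Z$ of $\ESing$, and repeat. We must show that this stops.

Let $\zeta\in Z$ lie over $U_a$, and let $P=\sum c_kV_k$ be the smallest divisor there. Near $\zeta$, $Z$ is cut out on the transform of $H$ by the $V_k$ with $k$ in a set $A$. As $Z$ is a component, $A$ is minimal with $\sum_{k\in A}c_k\geq1$. So the coefficient $\sum_{k\in A}c_k-1$ of the new exceptional divisor is smaller than each $c_k$, $k\in A$. A point $\zeta'\in\ESing B'$ over $\zeta$ lies on $H'$, so it misses the strict transform of some $V_k$, $k\in A$. Hence $\mult_{\zeta'}P'<\mult_\zeta P$.

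To each stratum $S\subset\ESing$ attach the number $\sum_a\min_i\mult_SP_{a,i}$, summed over those $a$ for which $S$ meets the preimage of $U_a$. These numbers are nonnegative and have bounded denominators. A blow up removes the strata contained in $Z$ and keeps the numbers of the others. It adds finitely many strata, each with a number smaller than that of some removed stratum. A finite multiset of natural numbers admits only finitely many successive replacements of this kind.
\end{proof}

\subsection{Resolution of binomial basic objects}

\begin{theorem}\label{objects}
Every object $B$ having contact with some $C$ in dimension $d$ has a resolution. In particular, every object has a resolution.
\end{theorem}

\begin{proof}
We use induction on $d$; the case $d<0$ is trivial. By Remark \ref{unibranch}, no point of $\Sing B$ lies on two components of $C$. By Remark \ref{local} we may then assume that $C$ and $N$ are irreducible. We keep the same letters for their strict transforms and for the transforms of $B$.

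Let $\mathcal A\subset\Gamma$ consist of the elements occurring in $\mathcal D$, together with one element of $\Lambda_N$ for each of the supports in Lemma \ref{finite}. This finite set stays fixed. Steps 1 and 2 achieve the following property, which persists under transformations.
\begin{itemize}
\item[$(*)$] For each $\delta\in\mathcal A$, either $C\subset R_N(\delta)$, or $C\cap R_N(\delta)\subset\partial N$ in a neighborhood of $\Sing B$.
\end{itemize}

\medskip\noindent\underline{Step 1}: Removing indeterminacy.

If $\nu_N(\delta)\neq0$ then $R_N(\delta)=0$. For every other $\delta\in\mathcal A$, apply Lemma \ref{clear}(2) to the divisor of $\delta|_N$. By Remark \ref{det}, from now on $\delta\in\Gamma_\xi$ whenever $\xi\in R_N(\delta)\cap\Sing B$.

\medskip\noindent\underline{Step 2}: Moving a divisor of $C$ off the singular locus.

Fix $\delta\in\mathcal A$ with $C\not\subset R_N(\delta)$. Let $D$ be the closure of $(C\cap R_N(\delta))\setminus\partial N$. We must make $D\cap\Sing B$ empty.

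At a point of $D\cap\Sing B$ take a normal form. Apply Lemma \ref{elim} to $g_1,\dots,g_s$ and the equation $f$ of $R_N(\delta)$. We get a function $f^*$ of $v$, coming from some $\delta^*$, with $f^*|_C=uf^Q|_C\neq0$. So near this point $R_N(\delta^*)\cap C$ and $D$ agree outside $\partial N$.

In this way we cover $D\cap\Sing B$ by finitely many open sets $U_a$, with divisors $G_a=R_N(\delta_a^*)$, where $\delta_a^*$ is a unit on $U_a$. The $G_a$ are defined on all of $N$. We fix them now, and from here on replace them by their strict transforms. By Corollary \ref{stablec}(2), at every later stage
\begin{equation}\label{GD}
G_a\cap C=D\quad\text{near each point of $\Sing B$ over $U_a$.}
\end{equation}

Put $\Phi=\sum G_a$. Let $\theta\geq1$ be the maximum of $\mult_\xi\Phi$ on $D\cap\Sing B$, and let $\Sigma$ be the closed subset where it is attained. Add $\Phi/\theta$ to $\mathcal D$, obtaining $B_1$. By upper semi-continuity, near a point of $\Sigma$ every $G_a$ has constant multiplicity on $\Sing B_1$. By (\ref{GD}), $\Sigma$ is therefore open in $\Sing B_1$. Restrict $B_1$ to the complement of $\Sing B_1\setminus\Sigma$, so that $\Sing B_1=\Sigma$. By Lemma \ref{wt}(4), the equation of each $G_a$ has weight for $B_1$ equal to its order.

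Apply Lemma \ref{clear}(1) to $B_1$. We claim that $B_1$ then has contact with $D$ in dimension $d-1$. Let $\xi\in\Sing B_1$ lie over $U_a$. The multiplicity $b$ of $G_a$ at $\xi$ is the same as at its image in $\Sigma$. So $b>0$ and $\xi\in D$. By Remark \ref{det}, the equation $\phi$ of $G_a$ is special, and it has weight $b$. Only new boundary components pass through $\xi$, so $\phi|_{E_\xi}$ has order $b$ by Lemma \ref{wt}(5).

In the parameters of Proposition \ref{stable}, the initial form of $\phi|_{E_\xi}$ involves only $v'$. The initial form of $g'_j|_{E_\xi}$ is, up to a constant, $z_j'^{\,Q}$ plus a form in $v'$. So these $s+1$ forms are a regular sequence. By (\ref{GD}), the zero set of $g_1',\dots,g_s',\phi$ is $D$. This proves the claim.

By induction $B_1$ has a resolution. By Remark \ref{local}, all these transformations are transformations of $B$. After them, $\mult\Phi<\theta$ on $D\cap\Sing B$. Repeating with the same $G_a$, we make $D\cap\Sing B$ empty. Doing this for each $\delta$ gives $(*)$.

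\medskip\noindent\underline{Step 3}: $E$-resolution.

By Proposition \ref{eres} we may now assume also that $\ESing B=\emptyset$.

\medskip\noindent\underline{Step 4}: At each $\xi\in\Sing B$ there is a monomial $x^\beta$ on $N$ with $|\beta|>0$ and of weight $|\beta|$.

Take a normal form at $\xi$. Suppose first that the $x$-part $x^\beta$ of some $\tau_{ji}$ has degree $|\beta|<Q$. Put $q=q(m_{ji})<Q$. Since $g_j$ has order $Q$, we must have $i\in I$ and $|\beta|+q\geq Q$. But $\beta=q\alpha_i-Q\alpha_j$ is divisible by $q$. So $|\beta|=Q-q$, and $x^\beta$ has this weight by Lemma \ref{wt}(3), as required.

Suppose now that every $\tau_{ji}$ has degree at least $Q$ in $x$. Put
$$Z=\{x=0,\ z_1=\dots=z_s=0\}.$$
Then $g_j\in I_Z^Q$, and $Z=C\cap E_\xi$ is the germ of a stratum of $C$. We show that $Z\subset\Sing B$, which contradicts Step 3.

Let $i\in I$ with $i>s$. Then $\alpha_i$ involves no flag variable. Otherwise $e_i\in\Lambda_N$, so $R_N(e_i)$ has the same support as $R_N(\delta)$ for some $\delta\in\mathcal A$. Near $\xi$ this support is $\{z_i=0\}$. By Remark \ref{unibranch} it does not contain $C$, and its intersection with $C$ is not contained in $\partial N$. This contradicts $(*)$.

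Let $R_{N_k}(\gamma)$ occur in $\mathcal D$. Let $f=\res_{N_k}([\gamma]x^{-\beta})$ be its equation at $\xi$, and put $b=\ord_\xi f$. It suffices to show that every term of $f$ lies in $I_Z^b$. All terms have degree at least $b$, so only a term $\tau=x^{q\alpha_i-\beta}z_i^q$ with $i>s$ needs an argument.

If there is such a term, then $\gamma\in\Gamma_\xi$. Moreover $\beta$ involves no flag variable. Indeed, its first $k$ entries agree with those of $q\alpha_i$. Its other entries lie between $0$ and those of $q\alpha_i$, since $f$ is regular and divisible by no $x_a$. Hence $\bar f=f|_N$ is a special function on $N$, coming from $\gamma$ and having $\tau$ as a term. Lemma \ref{elim} gives
$$\bar f^{\,*}=u\bar f^{\,Q}+\sum u_jx^{Q\beta_j}g_j^{q_j},\qquad |\beta_j|+q_j\geq b.$$
The sum lies in $I_Z^{Qb}$, and so $\ord_\xi\bar f^{\,*}\geq Qb$.

By $(*)$, $\bar f|_C$ is zero or vanishes near $\xi$ only on $\partial N$. The same then holds for $\bar f^{\,*}|_C$. As $\bar f^{\,*}$ is a function of $v$, Remark \ref{unibranch} shows that it is zero or a unit times a monomial in $x$. In both cases $\bar f^{\,*}\in I_Z^{Qb}$. Therefore $\bar f^{\,Q}\in I_Z^{Qb}$ and $\bar f\in I_Z^b$. By \ref{terms}, $\tau\in I_Z^b$.

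\medskip\noindent\underline{Step 5}: Conclusion.

By Step 4 and Lemma \ref{wt}(4), after any further sequence the singular locus lies in the strict transform of the present $\partial N$. So the sequence given by Lemma \ref{clear}(1) is a resolution.
\end{proof}

\begin{proposition}{\bf Equivariance.}\label{equiv}
Let $\mathcal G$ be a group of automorphisms of the scheme $W$ that preserves $K$ and $\Gamma$ and acts trivially on $\Gamma/K^*$. Assume that it preserves $C$ and each member of $E$ and of $\mathcal D$, and fixes each $\gamma$ occurring in $\mathcal D$. Then the centers in Theorem \ref{objects} can be chosen $\mathcal G$-invariant.
\end{proposition}

\begin{proof}
We check that the construction can be made to preserve these assumptions. Lemma \ref{clear} does so when $P$ is invariant.

In Proposition \ref{eres} the $P_{a,i}$ are invariant by their form. The translates of a stratum $Z\subset\Sing B$ are components of the same intersection of $C$ with members of $E$. By Remark \ref{unibranch} they are disjoint, and we blow them up simultaneously.

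In Theorem \ref{objects} we treat one component of $C$ from each orbit, using its stabilizer, and perform the translated blow ups at the same time. So let $C$ and $N$ be irreducible and invariant. An element $\gamma\in\Gamma$ equal to $1$ on $C$ is fixed by $\mathcal G$, because its translates are constant multiples of $\gamma$ and also equal $1$ on $C$. This applies to the elements of $\Lambda_N$ and to the $\gamma_j$ of Proposition \ref{nf}. So all $\delta\in\mathcal A$ are fixed, and by Lemma \ref{elim} so are all $\delta_a^*$. Hence the divisors in Step 1 are invariant, and so are $D$, $\Phi$ and $\Sigma$ in Step 2.
\end{proof}

In the main theorem, monomials count as binomials, and the torus is split.

\begin{theorem}{\bf Resolution of binomial basic objects.}\label{main}
Let $W$ be a smooth toric variety with torus $T$ over a perfect field $k$ of characteristic $p>0$, and let $E$ be its toric boundary. Let $J\neq0$ be an ideal sheaf that is generated on each invariant affine chart by products of binomials. Then for every $c\geq1$ there is a sequence of blow ups along permissible centers
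$$(W,(J,c),E)\longleftarrow(W^{(1)},(J^{(1)},c),E^{(1)})\longleftarrow\cdots\longleftarrow(W^{(m)},(J^{(m)},c),E^{(m)})$$
such that $\Sing(J^{(m)},c)=\emptyset$.

The centers can be chosen invariant under the subgroup $G\subset T(\bar k)$ of elements that multiply each of the given binomials by a scalar. If $J$ is generated by binomials, $G$ can be taken to be the whole stabilizer of $J$ in $T(\bar k)$.
\end{theorem}

\begin{proof}
Let $f$ be one of finitely many nonzero generators on an invariant affine chart $U$. The complement of $U$ is a union of members of $E$. Let $D_f$ be the closure of the divisor of $f$ on $U$, plus a multiple of this complement so large that $\mathcal O(-D_f)\subset J$. Then $J=\sum_f\mathcal O(-D_f)$.

Pass to $K=\bar k$. By Proposition \ref{models}, $(W,E)$ is a model. Each $D_f$ is a sum of boundary components and of divisors $R_W(\gamma)$, one for each factor of $f$ that is a nonzero constant times a monomial times $\gamma-1$. Let $B$ be the object with empty flag and $\mathcal D=\{D_f/c\}$. Then $\Sing B=\Sing(J,c)$, and the identity $J=\sum_{\Delta\in\mathcal D}\mathcal O(-c\Delta)$ is preserved by transformations. So a resolution of $B$, which exists by Theorem \ref{objects}, is a resolution of $(W,(J,c),E)$.

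Proposition \ref{equiv} applies to the group generated by $G$ and $\operatorname{Gal}(K/k)$. As $k$ is perfect, the centers descend to $k$, and orders are unchanged by the field extension.

Finally, suppose that an element of the stabilizer of $J$ scales the two monomials of a binomial generator differently. Then both monomials lie in $J$, and we can use them as generators instead.
\end{proof}

\begin{corollary}
An ideal $J$ as in Theorem \ref{main} can be principalized by blow ups whose centers are smooth, have normal crossings with the boundary, and lie in the locus of maximal order of the weak transform of $J$. In particular the composition is an isomorphism outside $V(J)$.
\end{corollary}

\begin{proof}
Take for $c$ the maximal order of $J$. The controlled transforms in the resolution are then the weak transforms, and at the end the maximal order has dropped. The result is an ideal $\sum\mathcal O(-c\Delta')$ on a model. So Theorem \ref{objects} and Proposition \ref{equiv} apply again, with the new maximal order in place of $c$.
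\end{proof}

\begin{remark}
By base change, Theorem \ref{main} gives a resolution over any field of characteristic $p$, provided the coefficients of the binomials lie in a perfect subfield. We do not treat general coefficients in an imperfect field, or mixed characteristic. The sequence depends on choices, such as the open sets $U_a$, and we do not claim that it is canonical.
\end{remark}

\end{document}
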